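\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ex}{\mathbb E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Quantum Maximum-Likelihood Decoding and a Tight Random Coding Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For positive semidefinite matrices $A_1,\dots,A_M$, let $P_m(t)$ be the spectral projection of $A_m$ above $t$, and let $B_m(t)=\sum_{k\ne m}P_k(t)$. We show that their minimum discrimination error satisfies
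\[
\tfrac12\,\mathcal L\le\Err^\star(A_1,\dots,A_M)\le(8\log2)\,\mathcal L,
\qquad
\mathcal L=\sum_{m}\int_0^\infty\Tr\!\left[P_m(t)\,\frac{B_m(t)}{I+B_m(t)}\right]\mathrm dt .
\]
The upper bound is achieved by testing eigenvectors in decreasing order of eigenvalue. This quantum maximum-likelihood rule is within a factor $8.32$ of optimal for every ensemble. The proof rests on a determinant estimate for products of projections. We deduce a random coding union bound for every classical-quantum channel and a one-shot decoupling theorem for qubit systems, each tight up to universal constants. They give the exact order of the random coding error below the mutual information, and of the optimal decoupling error above the critical rate. The discrimination and channel bounds also hold on separable Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}

For a Hermitian matrix $A$, we write $\{A>t\}$ and $\{A=t\}$ for spectral projections and $A_+$ for the positive part. For a tuple $A=(A_1,\dots,A_M)$ of positive semidefinite matrices and a POVM $\Lambda$, set
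\[
\Err(A;\Lambda)=\sum_m\Tr[A_m(I-\Lambda_m)],
\qquad \Err^\star(A)=\min_\Lambda\Err(A;\Lambda).
\]
All logarithms are natural, and spaces are finite dimensional until Section~\ref{sec:infinite}. We fix
\[
f(x)=\frac{x}{1+x},\qquad c_0=8\log2<5.55 .
\]

Let $P_m(t)=\{A_m>t\}$ and $B_m(t)=\sum_{k\ne m}P_k(t)$. Our main result (Theorem~\ref{thm:main}) is
\begin{equation}\label{eq:intro-main}
\tfrac12\,\mathcal L(A)\le\Err^\star(A)\le c_0\,\mathcal L(A),
\qquad
\mathcal L(A)\coloneqq\sum_m\int_0^\infty\Tr\bigl[P_m(t)f(B_m(t))\bigr]\dd t .
\end{equation}
The constants depend on neither the dimension nor $M$. This is a noncommutative form of the layer cake identity
\begin{equation}\label{eq:scalar}
\sum_m a_m-\max_m a_m=\int_0^\infty\bigl(\#\{m:a_m>t\}-1\bigr)_+\dd t,\qquad a_m\ge0,
\end{equation}
for the error of the maximum-likelihood rule. Indeed, \eqref{eq:scalar} says that $\mathcal L=\Err^\star$ for commuting matrices. For $M=2$, the left inequality in \eqref{eq:intro-main} is the Nussbaum--Szko\l a bound \cite{NS}.

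The motivation comes from channel coding. Burnashev and Holevo \cite{BH} conjectured that Gallager's random coding bound holds for every classical-quantum channel $x\mapsto\rho_x$. Cheng and Liu proved this in \cite{CLcake}, and found the optimal coefficient of the underlying tilting inequality in \cite{CLtilt}. Already for classical channels, however, Gallager's bound can exceed the random coding error by an unbounded factor. The accurate classical estimate is the random coding union (RCU) bound \cite{PPV}, which is derived from the maximum-likelihood decoder. The lack of a quantum counterpart of this decoder is the first obstacle listed in \cite{CLcake}. From \eqref{eq:intro-main} we obtain (Theorem~\ref{thm:rcu}), for the mean error $\bar\varepsilon$ of $M$ independent codewords,
\begin{equation}\label{eq:intro-rcu}
\frac14\le
\frac{\bar\varepsilon}{\displaystyle\int_0^\infty\Tr\bigl[\tau_t\,f((M-1)\tau_t)\bigr]\dd t}
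\le c_0,
\qquad \tau_t=\Ex\{\rho_X>t\}.
\end{equation}
Thus one single-codeword expression determines the random coding error of every channel, input distribution and code size. The same argument determines the error of one-shot decoupling by a random unitary, without smoothing parameters or additive terms (Theorem~\ref{thm:dec}).

The measurement behind \eqref{eq:intro-main} is due to Cheng and Liu \cite{CLmulti}. It builds on Li's ordering of eigenvectors \cite{Li} and on sequential decoding \cite{GLM}. Using Gao's union bound \cite{Gao}, they bound its error by a sum of pairwise errors. Such a sum can be too large by a factor of order $M$, and it does not give the random coding exponent above the critical rate. Two-sided estimates of $\Err^\star$ are also known, through the pretty-good measurement \cite{BK} and through $\Tr(\sum_mA_m^2)^{1/2}$ \cite{Tyson}. The advantage of $\mathcal L$ is that the competitors of a hypothesis enter only through a sum of projections inside $f$. The mean of such an expression is controlled in both directions by two moments.

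Our technique is to analyze all the sequential tests together. For unit vectors $e_1,\dots,e_k$ with Gram matrix $G$, tested one after another, we prove that
\begin{equation}\label{eq:intro-det}
\sum_{j=1}^k\Pr[\text{the outcome is not $j$}\mid e_j]\le-8\log\det\frac{I+G}{2}.
\end{equation}
The right side does not depend on the order of the vectors, and it is at most a constant times their minimum discrimination error. One measurement is therefore nearly optimal at every level $t$ simultaneously, and we may integrate over $t$.

Section~\ref{sec:det} contains \eqref{eq:intro-det} and the other intermediate estimates, and Section~\ref{sec:main} proves \eqref{eq:intro-main}. Sections~\ref{sec:rcu} and~\ref{sec:dec} treat random coding and decoupling. Section~\ref{sec:asym} derives their exact asymptotic orders. Section~\ref{sec:infinite} passes to a separable Hilbert space.

\section{A determinant estimate}\label{sec:det}

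We begin with two elementary lemmas, proved in Appendix~\ref{app:elementary}.

\begin{lemm}[Moment bounds]\label{lem:moment}
Let $B\ge0$ be a bounded random matrix with mean $\beta$. Then $\Ex f(B)\le f(\beta)$. If $\Ex B^2\le a\beta+b\beta^2$ with $a,b\ge0$, then
\[
\Ex f(B)\ge\beta\bigl((1+a)I+b\beta\bigr)^{-1}.
\]
\end{lemm}

For $N\ge0$, define
\[
\Delta(N)\coloneqq\Tr\bigl[N\log2-\log(I+N)\bigr].
\]

\begin{lemm}[Families of projections]\label{lem:proj}
Let $P=(P_1,\dots,P_M)$ be orthogonal projections, $N=\sum_mP_m$, and $\ell=\sum_m\Tr[P_mf(N-P_m)]$. Then
\[
\Delta(N)\le\ell\log2,\qquad
\ell\le2\Err^\star(P),\qquad
\Delta(N)\le\tfrac32(\log2)\Err^\star(P),\qquad
\Tr(N-2I)_+\le2\Err^\star(P).
\]
\end{lemm}

Given unit vectors $e_1,e_2,\dots$, put
\begin{equation}\label{eq:w}
K_0=I,\qquad K_j=(I-e_je_j^*)K_{j-1},\qquad w_j=K_{j-1}^*e_j .
\end{equation}
Since $w_jw_j^*=K_{j-1}^*K_{j-1}-K_j^*K_j$, we have $\sum_jw_jw_j^*\le I$. If the projections $e_1e_1^*,e_2e_2^*,\dots$ are measured in turn, then $w_jw_j^*$ is the effect of first obtaining a positive answer at step $j$.

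\begin{lemm}[Determinant estimate]\label{lem:det}
For unit vectors $e_1,\dots,e_k$ with Gram matrix $G$,
\begin{equation}\label{eq:det}
\sum_{j=1}^k\bigl(1-|\ip{w_j}{e_j}|^2\bigr)
\le-8\log\det\frac{I+G}2=8\,\Delta\Bigl(\sum_{j=1}^ke_je_j^*\Bigr).
\end{equation}
\end{lemm}

\begin{proof}
Let $V$ and $W$ have columns $e_j$ and $w_j$, so that $G=V^*V$. Write $G=I+L+L^*$ with $L$ strictly lower triangular. From $K_{i-1}-K_i=e_iw_i^*$ we get
\[
w_j^*=e_j^*K_{j-1}=e_j^*-\sum_{i<j}G_{ji}w_i^*.
\]
This is the recursion of the Kaczmarz algorithm; see \cite{KM}. In matrix form it reads $(I+L)W^*=V^*$, whence $W^*V=(I+L)^{-1}G$.

The Hermitian part of $I+L$ is $C=(I+G)/2>0$. As in the proof of the Ostrowski--Taussky inequality \cite[Section~7.8]{HJ}, we write
\[
I+L=C^{1/2}(I+iH)C^{1/2},\qquad H=H^*.
\]
The matrix $I+L$ is triangular with unit diagonal, so its determinant is $1$ and its inverse has trace $k$. The first fact gives
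\begin{equation}\label{eq:OT}
\log\det(I+H^2)=-2\log\det C.
\end{equation}
The second, together with $G=2C-I$, gives $\Tr[W^*V]=2\Tr(I+iH)^{-1}-k$. Taking real parts and using $f(x)\le\log(1+x)$, we find
\[
k-\Rea\Tr[W^*V]=2k-2\Tr(I+H^2)^{-1}=2\Tr f(H^2)\le2\log\det(I+H^2).
\]
The diagonal entries of $W^*V$ are $\ip{w_j}{e_j}$, and $1-|z|^2\le2(1-\Rea z)$ for all $z\in\mathbb C$. With \eqref{eq:OT}, this proves the inequality in \eqref{eq:det}. The equality follows from $\det(I+V^*V)=\det(I+VV^*)$ and $\Tr[VV^*]=k$.
\end{proof}

\section{The layer cake inequality}\label{sec:main}

Choose an orthonormal eigenbasis for each $A_m$. List all the chosen eigenvectors with nonzero eigenvalue as $e_1,e_2,\dots$, so that their eigenvalues satisfy $\lambda_1\ge\lambda_2\ge\cdots$. Ties are broken arbitrarily. Let $m(j)$ be the hypothesis to which $e_j$ belongs. Following \cite{CLmulti}, define
\[
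\Lambda_m^{\mathrm{ML}}=\sum_{j:\,m(j)=m}w_jw_j^*,
\qquad \Err_{\mathrm{ML}}(A)=\sum_m\Tr[A_m(I-\Lambda_m^{\mathrm{ML}})],
\]
with $w_j$ as in \eqref{eq:w}. The remaining effect $I-\sum_m\Lambda^{\mathrm{ML}}_m$ counts as an error. For commuting matrices and a common eigenbasis, this is the classical rule that selects the largest weighted likelihood. We also write
\[
P(t)=(P_1(t),\dots,P_M(t)),\qquad N(t)=\sum_mP_m(t),\qquad
\mathcal D(A)=\int_0^\infty\Delta(N(t))\dd t .
\]

\begin{theo}[Layer cake inequality]\label{thm:main}
For all matrices $A_1,\dots,A_M\ge0$,
\begin{equation}\label{eq:chain}
\tfrac12\,\mathcal L(A)\le\int_0^\infty\Err^\star(P(t))\dd t
\le\Err^\star(A)\le\Err_{\mathrm{ML}}(A)\le8\,\mathcal D(A)\le c_0\,\mathcal L(A).
\end{equation}
Moreover,
\begin{equation}\label{eq:optimal}
\Err_{\mathrm{ML}}(A)\le8\,\mathcal D(A)\le(12\log2)\Err^\star(A),
\qquad
\Err^\star(A)\ge\frac12\int_0^\infty\Tr(N(t)-2I)_+\dd t .
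\end{equation}
The coefficients $\frac12$ and $8$ in \eqref{eq:chain} are optimal.
\end{theo}

\begin{proof}
Since $A_m=\int_0^\infty P_m(t)\dd t$, every POVM satisfies
\[
\Err(A;\Lambda)=\int_0^\infty\Err(P(t);\Lambda)\dd t\ge\int_0^\infty\Err^\star(P(t))\dd t .
\]
This proves the second inequality in \eqref{eq:chain}. The third holds because the remaining effect may be assigned to any hypothesis.

For the fourth, let $k(t)$ be the number of indices with $\lambda_j>t$. By the choice of order,
\[
\sum_{j\le k(t)}e_je_j^*=N(t).
\]
The vector $w_j$ depends only on $e_1,\dots,e_j$, so Lemma~\ref{lem:det} applies to every initial segment of the list. Using $\Lambda^{\mathrm{ML}}_{m(j)}\ge w_jw_j^*$, we obtain
\[
\Err_{\mathrm{ML}}(A)\le\sum_j\lambda_j\bigl(1-|\ip{w_j}{e_j}|^2\bigr)
=\int_0^\infty\sum_{j\le k(t)}\bigl(1-|\ip{w_j}{e_j}|^2\bigr)\dd t
\le8\,\mathcal D(A).
\]
The remaining inequalities in \eqref{eq:chain} and \eqref{eq:optimal} follow by applying Lemma~\ref{lem:proj} to $P(t)$ and integrating.

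Finally, take two rank-one projections whose unit vectors have overlap $g\in(0,1)$. Then
\[
\mathcal L=g^2,\quad \Err^\star=1-\sqrt{1-g^2},\quad
\mathcal D=-\log(1-g^2/4),\quad \Err_{\mathrm{ML}}=1-(1-g^2)^2 .
\]
As $g\downarrow0$, we have $\Err^\star/\mathcal L\to\frac12$ and $\Err_{\mathrm{ML}}/\mathcal D\to8$.
\end{proof}

\begin{remark}
The bound $f(B)\le B$ in \eqref{eq:chain} recovers the pairwise bound of \cite{CLmulti}, with a larger constant. The error of the pretty-good measurement is at most $2\Err^\star$ \cite{BK}, so it too is comparable to $\mathcal L$. We do not know the best constant in $\Err^\star\le c\,\mathcal L$.
\end{remark}

\section{The random coding union bound}\label{sec:rcu}

For a family $\tau=(\tau_t)_{t>0}$ of positive semidefinite matrices and $\kappa>0$, define
\begin{equation}\label{eq:functionals}
\mathcal R(\tau,\kappa)=\int_0^\infty\Tr[\tau_tf(\kappa\tau_t)]\dd t,
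\qquad
\mathcal S(\tau,\kappa)=\int_0^\infty\Tr\Bigl(\tau_t-\frac2\kappa I\Bigr)_+\dd t .
\end{equation}
The scalar bound $(x-2)_+\le xf(x)$ gives $\mathcal S\le\mathcal R$.

Let $x\mapsto\rho_x$ be a classical-quantum channel on a finite alphabet, and let $p$ be an input distribution. For $M\ge2$ random codewords $X_1,\dots,X_M$, each with law $p$, put
\[
\bar\varepsilon=\Ex\,\Err^\star\Bigl(\frac{\rho_{X_1}}M,\dots,\frac{\rho_{X_M}}M\Bigr),
\qquad \tau_t=\sum_xp(x)\{\rho_x>t\}.
\]

\begin{theo}[Two-sided RCU bound]\label{thm:rcu}
For independent codewords,
\begin{equation}\label{eq:rcu}
\tfrac14\,\mathcal R(\tau,M-1)\le\bar\varepsilon\le c_0\,\mathcal R(\tau,M-1).
\end{equation}
The upper bound needs only pairwise independence, and it also holds with $\Err_{\mathrm{ML}}$ in place of $\Err^\star$. The lower bound needs only three-wise independence.
\end{theo}

\begin{proof}
The functional $\mathcal L$ is homogeneous of degree one. Hence
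\[
\mathcal L\Bigl(\frac{\rho_{X_1}}M,\dots,\frac{\rho_{X_M}}M\Bigr)
=\frac1M\sum_m\int_0^\infty\Tr\bigl[\{\rho_{X_m}>t\}f(B_m)\bigr]\dd t,
\qquad B_m=\sum_{k\ne m}\{\rho_{X_k}>t\}.
\]
Fix $m$ and $t$, and let $\beta=(M-1)\tau_t$. Pairwise independence gives $\Ex[B_m\mid X_m]=\beta$. The summands of $B_m$ are projections, so three-wise independence gives
\[
\Ex[B_m^2\mid X_m]=(M-1)\tau_t+(M-1)(M-2)\tau_t^2\le\beta+\beta^2 .
\]
By Lemma~\ref{lem:moment},
\[
\tfrac12f(\beta)\le\beta(2I+\beta)^{-1}\le\Ex[f(B_m)\mid X_m]\le f(\beta).
\]
Pair these inequalities with $\{\rho_{X_m}>t\}$, average over $X_m$, and integrate over $t$. The mean of $\mathcal L$ then lies between $\frac12\mathcal R(\tau,M-1)$ and $\mathcal R(\tau,M-1)$, and Theorem~\ref{thm:main} gives \eqref{eq:rcu}.
\end{proof}

\begin{remark}[The classical bound]
For a classical channel $W$, the RCU bound of \cite{PPV} is
\[
\Ex\min\bigl\{1,(M-1)\Pr[W(Y|\bar X)\ge W(Y|X)\mid X,Y]\bigr\},
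\]
where $\bar X\sim p$ is independent of $(X,Y)$. It agrees with $\mathcal R(\tau,M-1)$ within a factor of two. To see this, write $W(y|X)=\int_0^\infty\mathbf 1[W(y|X)>t]\dd t$. Given $W(y|X)>t$, the inner probability is at most $\tau_t(y)$, and it stochastically dominates a uniform variable on $[0,\tau_t(y)]$. It remains to use $\frac12\min\{1,x\}\le f(x)\le\min\{1,x\}$.
\end{remark}

\begin{remark}[The Burnashev--Holevo bound]
Let $0<s\le1$, $\alpha=1/(1+s)$ and $S=\sum_xp(x)\rho_x^\alpha$. Then $\tau_t\le t^{-\alpha}S$, so $\tau_t^s\le t^{\alpha-1}S^s$ by operator monotonicity. Also $\int_0^\infty t^{\alpha-1}\tau_t\dd t=S/\alpha$. The scalar tilting inequality $f(x)\le s^s(1-s)^{1-s}x^s$ therefore gives
\[
\mathcal R(\tau,M-1)\le(1+s)\,s^s(1-s)^{1-s}(M-1)^s\Tr S^{1+s}.
\]
This recovers the bound of \cite{CLcake,CLtilt} with a worse constant. Section~\ref{sec:asym} shows that, above the critical rate, this relaxation loses a power of the blocklength.
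\end{remark}

\section{Recovery and decoupling}\label{sec:dec}

Let $\rho$ be a state on $\sA\sB$, let $d=|\sA|$, and let $\Phi$ be maximally entangled of Schmidt rank $d$. The optimal recovery error is
\[
\Rec(\sA|\sB)_\rho=1-\max_{\mathcal N}\Tr\bigl[\Phi\,(\mathrm{id}\otimes\mathcal N)(\rho)\bigr],
\]
where $\mathcal N$ ranges over channels from $\sB$ to a copy of $\sA$. Let $W_g$ be the $d^2$ Weyl unitaries on $\sA$, with $W_0=I$. If $d$ is a power of two, we use the Pauli strings instead. In either case,
\begin{equation}\label{eq:twirl}
\sum_gW_gXW_g^*=d\,I_\sA\otimes\Tr_\sA X .
\end{equation}
For a purification $\rho_{\sA\sB\sE}$, we use the known identities
\begin{equation}\label{eq:duality}
\Rec(\sA|\sB)_\rho=\Err^\star\bigl((d^{-2}W_g\rho W_g^*)_g\bigr)
=1-\max_{\sigma_\sE}F\bigl(\rho_{\sA\sE},\tfrac1dI_\sA\otimes\sigma_\sE\bigr),
\end{equation}
where $F$ is the squared fidelity. They are due to Jen\v cov\'a and to K\"onig, Renner and Schaffner \cite{KRS}. A proof, which uses the unitaries only through \eqref{eq:twirl}, is given in \cite[Section~2]{Cheng}. Put
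\[
P_t=\{\rho_{\sA\sB}>t\},\qquad\omega_t=\Tr_\sA P_t .
\]

\begin{prop}[Optimal recovery]\label{prop:rec}
For every state $\rho_{\sA\sB}$,
\[
\frac{2}{3\log2}\,\mathcal D_\rho\le\Rec(\sA|\sB)_\rho\le8\,\mathcal D_\rho,
\qquad
\mathcal D_\rho=\int_0^\infty\Tr\Bigl[\omega_t\log2-\frac1d\log(I+d\,\omega_t)\Bigr]\dd t .
\]
Moreover, $\Rec(\sA|\sB)_\rho\ge\frac12\mathcal S(\omega,d)$.
\end{prop}

\begin{proof}
For the tuple $(W_g\rho W_g^*)_g$, equation \eqref{eq:twirl} gives $N(t)=d\,I_\sA\otimes\omega_t$. Apply Theorem~\ref{thm:main} and divide by $d^2$.
\end{proof}

Now let $\sA=\sA_1\sA_2$, with dimensions $d_1,d_2\ge2$. For a unitary $U$ on $\sA$, define
\[
\delta(U)=\Rec(\sA_1|\sA_2\sB)_{U\rho U^*},\qquad \kappa=\frac{d_1}{d_2},\qquad\theta=\frac{d_1^2-1}{d^2-1}.
\]
By \eqref{eq:duality}, $\delta(U)$ is the error of decoupling $\sA_1$ from $\sE$ by applying $U$ and discarding $\sA_2$. The general one-shot theory \cite{DBWR} bounds such errors through smooth entropies. Berta, Cheng and Yao \cite{BCY} give R\'enyi bounds that are tight in the exponent above a critical rate. The following estimate is tight up to a constant.

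\begin{theo}[Two-sided decoupling]\label{thm:dec}
Let
\[
\mathcal V=\int_0^\infty\Tr\Bigl[P_t\,f\bigl(\theta(d\,I_\sA\otimes\omega_t-P_t)\bigr)\Bigr]\dd t .
\]
For Haar distributed $U$,
\begin{equation}\label{eq:dec}
\tfrac12\,\mathcal S(\omega,\kappa)\le\min_{U'}\delta(U')\le\Ex\,\delta(U)\le c_0\mathcal V\le c_0\,\mathcal R(\omega,\kappa).
\end{equation}
If $d_1$ and $d_2$ are powers of two, then also $\Ex\,\delta(U)\ge\frac15\mathcal V$.
\end{theo}

\begin{proof}
For any unitary $U'$, Proposition~\ref{prop:rec} gives
\[
\delta(U')\ge\frac12\int_0^\infty\Tr\Bigl(\Tr_{\sA_1}[U'P_tU'^*]-\frac2{d_1}I\Bigr)_+\dd t .
\]
A partial trace does not increase $\Tr(\cdot)_+$. Tracing out $\sA_2$ proves the first inequality in \eqref{eq:dec}.

Next let $W_g$ act on $\sA_1$, and put $\widetilde W_g=U^*(W_g\otimes I)U$. These unitaries form a group up to phases. Hence all $d_1^2$ hypotheses in \eqref{eq:duality} contribute equally to $\mathcal L$, and Theorem~\ref{thm:main} gives
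\begin{equation}\label{eq:LU}
\tfrac12\mathcal L_U\le\delta(U)\le c_0\mathcal L_U,
\qquad
\mathcal L_U=\int_0^\infty\Tr[P_tf(B_t)]\dd t,
\qquad B_t=\sum_{g\ne0}\widetilde W_gP_t\widetilde W_g^* .
\end{equation}
For a traceless unitary $W$ on $\sA$, the Haar average of conjugation by $U^*WU$ is a unitarily covariant channel with entanglement fidelity zero. It therefore equals
\begin{equation}\label{eq:haar}
X\longmapsto\frac{d\,I_\sA\otimes\Tr_\sA X-X}{d^2-1}.
\end{equation}
Consequently $\Ex B_t=\beta_t\coloneqq\theta(d\,I_\sA\otimes\omega_t-P_t)$, and Lemma~\ref{lem:moment} gives $\Ex\mathcal L_U\le\mathcal V$. Since $\theta d\le\kappa$, we have $\beta_t\le\kappa I_\sA\otimes\omega_t$. Operator monotonicity of $f$ then gives $\mathcal V\le\mathcal R(\omega,\kappa)$.

For the last assertion, first let $U$ be a uniformly random Clifford unitary. Appendix~\ref{app:clifford} shows that
\begin{equation}\label{eq:clifford}
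\Ex B_t=\beta_t,\qquad\Ex B_t^2\le\tfrac32\beta_t+\tfrac43\beta_t^2 .
\end{equation}
Thus $\Ex f(B_t)\ge\frac25f(\beta_t)$ by Lemma~\ref{lem:moment}, and \eqref{eq:LU} gives $\Ex\,\delta(U)\ge\frac15\mathcal V$. A Haar unitary has the same law as the product $CU_0$ of a random Clifford unitary $C$ and an independent Haar unitary $U_0$. Replacing $\rho$ by $U_0\rho U_0^*$ does not change $\mathcal V$, so conditioning on $U_0$ completes the proof.
\end{proof}

Combining this argument with the reduction of quantum communication to discrimination in \cite{Cheng} gives an RCU bound for unassisted quantum codes.

\begin{coro}[Entanglement generation]\label{cor:eg}
Let $\rho_{\sA\sB}$ be the output of a quantum channel acting on one part of a pure state, with reference $\sA$. For each integer $d_1\ge2$, some pure input and some decoder generate a maximally entangled state of Schmidt rank $d_1$ with infidelity at most $c_0\mathcal R(\omega,d_1)$.
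\end{coro}

\begin{proof}
Embed the reference in a space $\sA_1\sA_2$ with $|\sA_1|=d_1$ and total dimension $d$. This does not change $\omega_t$. Let $Z$ be the clock unitary on $\sA_2$, and consider the $d_1d$ equiprobable conjugates of $U\rho U^*$ by $W_g\otimes Z^z$. By \eqref{eq:haar}, the sum of the competing projections has mean
\[
\frac{d_1d-1}{d^2-1}(d\,I\otimes\omega_t-P_t)\le d_1I\otimes\omega_t .
\]
As above, $(g,z)$ can be identified with mean error at most $c_0\mathcal R(\omega,d_1)$, and hence so can $g$ alone. Averaging over $z$ turns $U\rho U^*$ into $\sum_yp_y\rho^y_{\sA_1\sB}\otimes|y\rangle\langle y|_{\sA_2}$. By \eqref{eq:duality}, the error in identifying $g$ is $\sum_yp_y\Rec(\sA_1|\sB)_{\rho^y}$. Each $\rho^y$ is the channel output of a pure input, so a suitable choice of $U$ and $y$ proves the claim.
\end{proof}

\section{Exact asymptotic orders}\label{sec:asym}

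We treat channels and states together. For $z\in\mathbb R$, put
\[
T_z=\sum_xp(x)\{\rho_x=e^z\}\qquad\text{or}\qquad T_z=\Tr_\sA\{\rho_{\sA\sB}=e^z\},
\]
respectively. Only finitely many $T_z$ are nonzero, and $\sum_ze^z\Tr T_z=1$. For $n$ independent copies, the families in Theorems~\ref{thm:rcu} and~\ref{thm:dec} become
\[
\tau^{(n)}_t=\sum_{z_1+\dots+z_n>\log t}T_{z_1}\otimes\cdots\otimes T_{z_n}.
\]
Define
\[
S_s=\sum_ze^{z/(1+s)}T_z,\qquad E_0(s)=-\log\Tr S_s^{1+s},\qquad
E_r(R)=\max_{0\le s\le1}\{E_0(s)-sR\}.
\]
Then $E_0(0)=0$, and $E_0'(0)$ is the mutual information or the coherent information, respectively.

Call the model \emph{singular} if $T_zT_{z'}=0$ whenever $z\ne z'$. For classical channels, this is the singularity condition of Altu\u g and Wagner \cite{AW}. Every pure-state channel is singular.

Fix $R<E_0'(0)$, and let $s$ be a maximizer in $E_r(R)$. Then $s>0$ and $E_r(R)>0$. Define $\gamma$ by
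\[
\begin{array}{c|cc}
\gamma&s<1&s=1\\\hline
\text{nonsingular}&(1+s)/2&1/2\\
\text{singular}&1/2&0
\end{array}
\]
The case $s<1$ is the range above the critical rate. The symbols $\asymp$, $\lesssim$ and $\gtrsim$ denote relations that hold for large $n$, up to positive constants independent of $n$.

\begin{lemm}[Asymptotic estimate]\label{lem:asym}
If $\log\kappa_n=nR+O(1)$, then $\mathcal R(\tau^{(n)},\kappa_n)\asymp n^{-\gamma}e^{-nE_r(R)}$. If $s<1$, the same holds for $\mathcal S(\tau^{(n)},\kappa_n)$.
\end{lemm}

The proof is in Appendix~\ref{app:asym}.

\begin{theo}[Exact orders]\label{thm:asym}
With $R$, $s$ and $\gamma$ as above, the following hold.
\begin{enumerate}
\item For every finite classical-quantum channel and $R>0$, the code with $\lceil e^{nR}\rceil$ independent codewords drawn from $p^{\otimes n}$ satisfies
\[
\bar\varepsilon\asymp n^{-\gamma}e^{-nE_r(R)}.
\]
\item For every state $\rho_{\sA\sB}$, if $s<1$ and $\sA^n=\sA_1\sA_2$ with $\log(d_1/d_2)=nR+O(1)$, then
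\[
\min_{U'}\delta(U')\asymp\Ex\,\delta(U)\asymp n^{-\gamma}e^{-nE_r(R)}.
\]
\item In the setting of Corollary~\ref{cor:eg}, $n$ channel uses generate entanglement at rate $R>0$ with infidelity $O(n^{-\gamma}e^{-nE_r(R)})$.
\end{enumerate}
\end{theo}

\begin{proof}
Combine Lemma~\ref{lem:asym} with \eqref{eq:rcu}, \eqref{eq:dec} and Corollary~\ref{cor:eg}, respectively.
\end{proof}

\begin{remark}
Part (1) is the quantum counterpart of the ensemble results of \cite{Gallager,AW,SMG,Honda}. In particular, it supplies the converse for i.i.d.\ codes that is marked as open in the survey table of \cite{CLcake}. Its lower bound concerns the random ensemble and not the best code. Part (3) improves the bound of \cite{Cheng} for product inputs by the order $n^{-\gamma}$.

Part (2) does concern the best unitary. Since $D(\cdot\|\cdot)\ge-\log F\ge1-F$, its lower bound also applies to decoupling in relative entropy. Above the critical rate, the ensemble converse of \cite{BCY} therefore holds for every sequence of unitaries, which answers a question raised there.
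\end{remark}

\section{Extension to a separable Hilbert space}\label{sec:infinite}

Let $\mathcal H$ be a separable Hilbert space, and define $\Err^\star$ as an infimum over POVMs on $\mathcal H$.

\begin{theo}[Trace-class operators]\label{thm:infinite}
Theorem~\ref{thm:main} holds for positive trace-class operators on $\mathcal H$. The bounds \eqref{eq:rcu} hold for every Borel map $x\mapsto\rho_x$ from a probability space into the density operators on $\mathcal H$, with $\tau_t=\Ex\{\rho_X>t\}$.
\end{theo}

\begin{proof}
At most $t^{-1}\sum_m\Tr A_m$ eigenvalues exceed any given $t>0$. The nonzero eigenvalues can thus be listed in one nonincreasing sequence. The partial sums of $\sum_jw_jw_j^*$ increase and are bounded by $I$, so each $\Lambda_m^{\mathrm{ML}}$ exists as a strong limit.

Lemmas~\ref{lem:proj} and~\ref{lem:det} are applied only at a fixed level $t$, where all projections act on the finite-dimensional range of $N(t)$. Compressing a POVM to this range does not change its error on $P(t)$. The sums and integrals in the proof of Theorem~\ref{thm:main} have nonnegative terms, so Tonelli's theorem justifies their interchange. This proves the first assertion.

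For the second, $\Err^\star$ is continuous in trace norm, and spectral projections are Borel functions of the operator. All the expectations are therefore defined, with operator means taken weakly. We have $\Tr\tau_t\le1/t$ and $0\le B_m\le(M-1)I$. The proof of Lemma~\ref{lem:moment} uses only algebraic identities between bounded operators, so the proof of Theorem~\ref{thm:rcu} applies unchanged.
\end{proof}

\appendix

\section{Proofs of the elementary estimates}\label{app:elementary}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
For Hermitian $Z$, we have $(I+B)^{-1}\ge2Z-Z(I+B)Z$. Taking $Z=(I+\beta)^{-1}$ and averaging gives $\Ex(I+B)^{-1}\ge(I+\beta)^{-1}$, which is the upper bound.

The lower bound is an operator form of the second-moment method. For Hermitian $Z$,
\[
0\le\bigl(I-Z(I+B)\bigr)f(B)\bigl(I-(I+B)Z\bigr)=f(B)-ZB-BZ+Z(B+B^2)Z .
\]
With $Z=((1+a)I+b\beta)^{-1}$, averaging gives
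\[
\Ex f(B)\ge2Z\beta-Z\bigl((1+a)\beta+b\beta^2\bigr)Z=Z\beta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Let $N_{<m}=\sum_{k<m}P_k$. Since $\log(1+x)\ge x\log2$ on $[0,1]$,
\begin{align*}
\log\det(I+N_{<m}+P_m)-\log\det(I+N_{<m})
&=\Tr\log\bigl(I+P_m(I+N_{<m})^{-1}P_m\bigr)\\
&\ge(\log2)\bigl(\Tr P_m-\Tr[P_mf(N_{<m})]\bigr).
\end{align*}
Summing over $m$ yields
\begin{equation}\label{eq:ordered}
\Delta(N)\le(\log2)\sum_m\Tr[P_mf(N_{<m})].
\end{equation}
As $f$ is operator monotone, this proves $\Delta(N)\le\ell\log2$.

Next, for a projection $Q$, a matrix $B\ge0$ and any $X$,
\[
(Q-X)^*(Q-X)+X^*BX-Qf(B)Q=\bigl(X-(I+B)^{-1}Q\bigr)^*(I+B)\bigl(X-(I+B)^{-1}Q\bigr)\ge0 .
\]
Let $\Lambda$ be an optimal POVM for $P$, and take $Q=P_m$ and $X=\Lambda_mP_m$. Using $(I-\Lambda_m)^2\le I-\Lambda_m$ and $\Lambda_mP_m\Lambda_m\le\Lambda_m$, we obtain
\begin{equation}\label{eq:variational}
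\Tr[P_mf(B)]\le\Tr[P_m(I-\Lambda_m)]+\Tr[B\Lambda_m].
\end{equation}
Both $\sum_m\Tr[P_m(I-\Lambda_m)]$ and $\sum_m\Tr[(N-P_m)\Lambda_m]$ equal $\Err^\star(P)$. The choice $B=N-P_m$ thus gives $\ell\le2\Err^\star(P)$.

Now add \eqref{eq:ordered} to the same inequality for the reversed order, and apply \eqref{eq:variational} to every term. The two choices of $B$ for a given $m$ sum to $N-P_m$. Hence $2\Delta(N)\le3(\log2)\Err^\star(P)$.

Finally,
\[
P_m\le2\Lambda_mP_m\Lambda_m+2(I-\Lambda_m)P_m(I-\Lambda_m).
\]
Summing gives $N\le2I+2D$, where $D=\sum_m(I-\Lambda_m)P_m(I-\Lambda_m)\ge0$ has trace at most $\Err^\star(P)$. Therefore $\Tr(N-2I)_+\le2\Err^\star(P)$.
\end{proof}

\section{The second moment for Clifford unitaries}\label{app:clifford}

We prove \eqref{eq:clifford}. Here $d_1\ge2$ and $d\ge4$. Index the Pauli strings on $\sA$ by a binary symplectic space of cardinality $d^2$. Let $\chi(g,h)$ be $1$ or $-1$ according as $W_g$ and $W_h$ commute or anticommute. Put $Q_g=W_gP_tW_g^*$ and
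\[
\bar B=\sum_{g\ne0}Q_g=d\,I_\sA\otimes\omega_t-P_t .
\]
Then $B_t=\sum_{g\in\mathcal G\setminus\{0\}}Q_g$, where $\mathcal G$ is the image of a fixed nondegenerate subspace of cardinality $d_1^2$ under a uniformly random symplectic map.

By Witt's theorem, the symplectic group is transitive on nonzero vectors. It is also transitive on ordered pairs of distinct nonzero vectors with a given value of $\chi$. By counting, a nonzero $g$ lies in $\mathcal G$ with probability $\theta$, so $\Ex B_t=\theta\bar B=\beta_t$. Likewise, two distinct nonzero vectors with $\chi=\pm1$ both lie in $\mathcal G$ with probability
\[
r_+=\theta\,\frac{d_1^2-4}{d^2-4},\qquad r_-=\theta\,\frac{d_1^2}{d^2}.
\]
It follows that
\[
\Ex B_t^2=(\theta-r_+)\bar B+\frac{r_++r_-}2\bar B^2-\frac{r_--r_+}2\sum_{g,h\ne0}\chi(g,h)Q_gQ_h .
\]
The matrix $\chi$ is a Hadamard matrix of order $d^2$, so its principal submatrices have norm at most $d$. The last sum therefore lies between $-d\bar B$ and $d\bar B$. Furthermore,
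\[
0\le r_--r_+=\frac{4\theta(d^2-d_1^2)}{d^2(d^2-4)}\le\frac{4\theta}{d^2},
\qquad r_-\le\frac43\theta^2 .
\]
Hence $\Ex B_t^2\le\theta(1+2/d)\bar B+\frac43\theta^2\bar B^2\le\frac32\beta_t+\frac43\beta_t^2$.

\section{Proof of the asymptotic estimate}\label{app:asym}

Write $\kappa=\kappa_n$, $\alpha=1/(1+s)$, $S=S_s$, $\Xi=e^{-nE_0(s)}$ and $T(u)=\tau^{(n)}_{e^u}$. Let $\mathcal R_n$ and $\mathcal S_n$ denote the two quantities in Lemma~\ref{lem:asym}. They equal $\int e^u\Tr\phi(T(u))\dd u$ for the convex increasing functions $\phi(x)=xf(\kappa x)$ and $\phi(x)=(x-2/\kappa)_+$, respectively. Note that $\Xi\kappa^s\asymp e^{-nE_r(R)}$. Since $\mathcal S_n\le\mathcal R_n$, for $s<1$ it suffices to bound $\mathcal S_n$ from below and $\mathcal R_n$ from above.

\subsection{A tilted distribution}
Restrict to the support of $S$, which contains the range of every $T_z$. Choose an orthonormal eigenbasis $(v_a)$ of $S$, with eigenvalues $\sigma_a>0$. In the singular case, choose it to diagonalize every $T_z$. Define a probability distribution and a random variable by
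\[
\pi(a,z)=e^{E_0(s)}\sigma_a^se^{\alpha z}\ip{v_a}{T_zv_a},\qquad Y_1=\alpha z-\log\sigma_a .
\]
Differentiating $\Tr S_s^{1+s}$ gives $\Ex Y_1=E_0'(s)$, and $\sum_ze^z\Tr T_z=1$ gives $\Ex e^{sY_1}=e^{E_0(s)}$. Because $s$ is a maximizer, $E_0'(s)=R$ if $s<1$, and $E_0'(s)\ge R$ if $s=1$.

Suppose that $Y_1$ is constant. Then each $v_a$ is annihilated by all but one $T_z$, so the model is singular. Also $E_0(s)=sE_0'(s)$, which for $s<1$ contradicts $E_r(R)>0$. Thus $Y_1$ is nonconstant, except possibly in the singular case with $s=1$.

From now on, $a=(a_1,\dots,a_n)$ indexes the product basis, $v_a$ and $\sigma_a$ are the corresponding products, and $Y$ is the sum of $n$ independent copies of $Y_1$. When $Y_1$ is nonconstant, the Berry--Esseen theorem \cite[Section~XVI.5]{Feller} gives a constant $h_0>0$ such that, uniformly in $y$,
\begin{equation}\label{eq:BE}
\begin{aligned}
\Pr[y<Y\le y+1]&\lesssim n^{-1/2}&&(y\in\mathbb R),\\
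\Pr[y<Y\le y+h_0]&\gtrsim n^{-1/2}&&(|y-\Ex Y|\le\sqrt n).
\end{aligned}
\end{equation}
Put $q_a(y)=\Ex[e^{-Y}\mathbf 1_{Y>y}\mid a]$ and $q(y)=\Ex q_a(y)$. By \eqref{eq:BE}, for some $c>0$,
\begin{equation}\label{eq:q}
q(y)\lesssim\frac{e^{-y}}{\sqrt n}\quad(y\in\mathbb R),
\qquad q(y)\ge\frac{c\,e^{-y}}{\sqrt n}\quad(|y-\Ex Y|\le\sqrt n).
\end{equation}
Under the substitution $y=\alpha u-\log\sigma_a$, the definition of $\pi$ gives
\begin{equation}\label{eq:change}
\ip{v_a}{T(u)v_a}=q_a(y),\qquad e^u\dd u=(1+s)\,\Xi\,\Pr[a]\,e^{(1+s)y}\dd y .
\end{equation}

\subsection{The singular case}
Here $T(u)$ is diagonal and $Y$ is a function of $a$. By \eqref{eq:change},
\[
\int e^u\Tr\phi(T(u))\dd u=\Xi\,\Ex\bigl[e^{(1+s)Y}\phi(e^{-Y})\bigr].
\]
With $Y'=Y-\log\kappa$, this reads
\[
\mathcal R_n=\Xi\kappa^s\,\Ex\frac{e^{sY'}}{1+e^{Y'}},\qquad
\mathcal S_n=\Xi\kappa^s\,\Ex\bigl[e^{sY'}(1-2e^{Y'})_+\bigr].
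\]
If $s<1$, then $\Ex Y'=O(1)$. The first integrand decays exponentially in both directions, and the second is bounded below on $(-1-h_0,-1]$. By \eqref{eq:BE}, both expectations have order $n^{-1/2}$.

If $s=1$, then $\Ex Y'$ is bounded below. Also $\Pr[Y'\ge\Ex Y']\gtrsim1$, by the central limit theorem or because $Y'$ is constant. The first expectation therefore has order one.

\subsection{Lower bounds in the nonsingular case}
Convexity gives $\Tr\phi(T(u))\ge\sum_a\phi(\ip{v_a}{T(u)v_a})$. By \eqref{eq:change} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int e^u\Tr\phi(T(u))\dd u\ge\Xi\int e^{(1+s)y}\phi(q(y))\dd y .
\end{equation}
For $s<1$, define $y_0$ by $ce^{-y_0}/\sqrt n=3/\kappa$. Then $y_0=\Ex Y+O(\log n)$, so \eqref{eq:q} gives $q(y)\ge3/\kappa$ on $[y_0-1,y_0]$. Hence
\[
\mathcal S_n\gtrsim\Xi\,e^{(1+s)y_0}/\kappa\asymp\Xi\kappa^sn^{-(1+s)/2}.
\]
For $s=1$, restrict \eqref{eq:jensen} to $\Ex Y\le y\le\Ex Y+\sqrt n$. On this interval $\kappa e^{-y}=O(1)$, so $q(y)f(\kappa q(y))\gtrsim\kappa e^{-2y}/n$. Thus $\mathcal R_n\gtrsim\Xi\kappa n^{-1/2}$.

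\subsection{Upper bounds in the nonsingular case}
If $s=1$, then
\[
\mathcal R_n\le\kappa\int e^u\Tr T(u)^2\dd u=\Xi\kappa\,\Ex e^{-|J|/2}.
\]
Here $J$ is a sum of $n$ independent copies of $z-z'$, where $(z,z')$ has law proportional to $e^{(z+z')/2}\Tr[T_zT_{z'}]$. This difference is symmetric, and it is not identically zero because the model is nonsingular. The first bound in \eqref{eq:BE} therefore holds for $J$, and $\mathcal R_n\lesssim\Xi\kappa n^{-1/2}$.

Now let $s<1$, and put $y_1=\log(\kappa/\sqrt n)$. Let $Q=Q(u)$ project onto the vectors $v_a$ with $\alpha u-\log\sigma_a<y_1$, and let $Q^\perp=I-Q$. The function $\phi(x)=xf(\kappa x)$ is increasing, with $\phi(2x)\le4\phi(x)$ and $\phi(x)\le\min\{x,\kappa x^2\}$. Since $T\le2QTQ+2Q^\perp TQ^\perp$ for $T\ge0$,
\begin{equation}\label{eq:split}
\mathcal R_n\le4\int e^u\Tr[QT(u)]\dd u+4\kappa\int e^u\norm{Q^\perp T(u)Q^\perp}_2^2\dd u,
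\end{equation}
where $\norm\cdot_2$ is the Hilbert--Schmidt norm. By \eqref{eq:change} and \eqref{eq:q}, the first integral equals
\[
(1+s)\,\Xi\int_{-\infty}^{y_1}e^{(1+s)y}q(y)\dd y\lesssim\Xi\,e^{sy_1}n^{-1/2}=\Xi\kappa^sn^{-(1+s)/2}.
\]

For the second integral, put
\[
S(\xi)=\sum_ze^{(\alpha+i\xi)z}T_z,\qquad D=S^{(s-1)/4},\qquad \widetilde T_z=DT_zD.
\]
Then
\[
\norm{DS(\xi)D}_2^2=\sum_{z,z'}e^{\alpha(z+z')}\Tr[\widetilde T_z\widetilde T_{z'}]\cos\bigl(\xi(z-z')\bigr).
\]
The coefficients are nonnegative and sum to $\Tr S^{1+s}$. At least one with $z\ne z'$ is positive. Otherwise the $\widetilde T_z$ would be mutually orthogonal and would commute with $\sum_ze^{\alpha z}\widetilde T_z=S^{(1+s)/2}$, hence with $D$. The matrices $T_z=D^{-2}\widetilde T_z$ would then be mutually orthogonal, contrary to assumption. Consequently, there are $c_1,\xi_0>0$ such that
\begin{equation}\label{eq:decay}
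\norm{DS(\xi)D}_2^2\le e^{-E_0(s)-c_1\xi^2},\qquad|\xi|\le\xi_0 .
\end{equation}

For a sufficiently large constant $C$, the function
\[
h(x)=C\left(\frac{\sin^2(\xi_0x/2)}{x^2}+\frac{\cos^2(\xi_0x/2)}{(x-\pi/\xi_0)^2}\right)
\ge\frac{C}{x^2+(x-\pi/\xi_0)^2}
\]
dominates $e^{-\alpha x}\mathbf 1_{x>0}$. It is a sum of two translates of a Fej\'er kernel, so $h(x)=\int_{-\xi_0}^{\xi_0}\hat h(\xi)e^{i\xi x}\dd\xi$ with $\hat h$ bounded. Therefore
\[
0\le T(u)\le e^{-\alpha u}\int_{-\xi_0}^{\xi_0}\hat h(\xi)e^{-i\xi u}S(\xi)^{\otimes n}\dd\xi .
\]
For every $u$, the $(a,b)$ entry of this integral has modulus at most
\[
\mu_{ab}=\int_{-\xi_0}^{\xi_0}|\hat h(\xi)|\,\bigl|\ip{v_a}{S(\xi)^{\otimes n}v_b}\bigr|\dd\xi .
\]
If $v_a$ and $v_b$ both lie in the range of $Q^\perp$, then $\alpha u\ge y_1+\frac12\log(\sigma_a\sigma_b)$. The Hilbert--Schmidt norm is monotone on positive matrices, and $1-2\alpha=\alpha(s-1)<0$. Integrating over $u$ thus gives
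\[
\int e^u\norm{Q^\perp T(u)Q^\perp}_2^2\dd u
\le\frac{e^{(s-1)y_1}}{2\alpha-1}\sum_{a,b}(\sigma_a\sigma_b)^{(s-1)/2}\mu_{ab}^2 .
\]
By Minkowski's inequality and \eqref{eq:decay}, the last sum is at most
\[
\left(\int_{-\xi_0}^{\xi_0}|\hat h(\xi)|\,\norm{DS(\xi)D}_2^{\,n}\dd\xi\right)^2\lesssim\frac\Xi n .
\]
The second term of \eqref{eq:split} is therefore $\lesssim\kappa e^{(s-1)y_1}\Xi/n=\Xi\kappa^sn^{-(1+s)/2}$. This proves Lemma~\ref{lem:asym}. \qed

\end{document}
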